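# Linear depinning and exact finite-size scaling of a classical quasi-one-dimensional Wigner crystal at a constriction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine analytically the zero-temperature depinning law of $N$ Yukawa particles driven along a parabolic channel through a Lorentzian constriction of height $V_0$. Simulations by Piacente and Peeters gave $v\propto(f-f_c)^\beta$, with $\beta\approx0.66$ for elastic flow and $\beta\approx0.95$ for quasi-elastic flow. For an overdamped single file we prove that $\beta=1$ in the long-channel limit, for every barrier height, barrier width, screening length and density. For a stable crystal with any number of chains, with inertia and any nonzero friction, we derive the velocity–force curve when $V_0\ll(\ln N)^{-3}$. It has a square-root onset for $NV_0\ll1$ and is exactly linear for $NV_0\gg1$. In a window of width $N^{-2}$ above threshold we obtain a universal scaling function in closed form, whose logarithmic slope takes every value between 0 and 1. Hence $2/3$ is not a universal exponent of elastic depinning at a constriction.

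## I. INTRODUCTION

Electrons on liquid helium, colloids and dusty plasmas order into parallel chains when they are confined to a narrow channel. A constriction pins such a crystal until the force $f$ per particle exceeds a threshold $f_c$. By analogy with charge density waves (CDW) [1], the drift velocity above threshold is usually written $v\propto(f-f_c)^\beta$.

Piacente and Peeters [2] simulated this system. They found $\beta\approx0.66$ for low barriers and $\beta\approx0.95$ for high ones, whatever the number of chains and the screening length. They suggested that $2/3$ is the signature of elastic depinning and left its universality open. A later review quotes the same values [3]. Subsequent work on constrictions has addressed commensurability, conductance steps and colloidal flow [4–6], but we know of no derivation of the depinning law for this model.

Our aim is to derive this law from the particle equations, keeping the full nonlinear Yukawa interaction and the tails of the barrier. We treat an overdamped single file at a barrier of any height, and a crystal with any number of chains at a weak barrier.

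Section II defines the model. Section III establishes the static properties that we need. Section IV derives the threshold, the depinning laws and the crossover. Section V relates the results to earlier theory, and Sec. VI concludes.

## II. MODEL AND METHODS

We use the dimensionless units of Ref. [2] at zero temperature. There are $N$ particles in a cell of length $L$, periodic in $x$, with $\bar a=L/N$ fixed:

$$
\ddot{\mathbf r}_i+\gamma\dot{\mathbf r}_i=[f+g(x_i)]\hat{\mathbf x}-y_i\hat{\mathbf y}-\tfrac12\nabla_i\sum_{j\ne i}U(|\mathbf r_i-\mathbf r_j|). \tag{1}
$$

Here $U(r)=e^{-\kappa r}/r$ with $\kappa>0$, the sum includes periodic images, and $g=-V'/2$ with

$$
V(x)=\sum_n\frac{V_0}{1+\alpha^2(x-nL)^2}
=\frac{\pi V_0}{\alpha L}\,\frac{\sinh(2\pi/\alpha L)}{\cosh(2\pi/\alpha L)-\cos(2\pi x/L)}. \tag{2}
$$

If $d$ is the distance from $x$ to $L\mathbb Z$, then

$$
|g|\le \frac{CV_0}{(1+d)^3},\qquad |g'|\le\frac{CV_0}{(1+d)^4},\qquad g'<0\ \text{ for } d>1/\alpha . \tag{3}
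$$

Throughout, $c$ and $C$ are positive constants independent of $N$ and $f$. Sums of periodic quantities run over one cell.

### A. Single file

The line $y=0$ is invariant under Eq. (1). On it we label the particles so that $x_i<x_{i+1}$ and $x_{i+N}=x_i+L$. The overdamped equations are

$$
\gamma\dot x_i=f+\Phi_i(x),\qquad \Phi_i=g(x_i)+P_{i-1}-P_i,\qquad P_i=\sum_{j\le i<k}p(x_k-x_j), \tag{4}
$$

where $p=-U'/2$ and $P_i$ is the pressure across gap $i$. This is the gradient flow of $H-f\sum x_i$, where the energy $H\ge0$ diverges at collisions.

Since $p'<0$, $\Phi_i$ increases with every other coordinate. The no-passing rule [7,8] therefore holds. Ordered solutions stay ordered, and velocities that all have one sign keep it. A solution cannot overtake a *supersolution*, that is, a path with $\gamma\dot x_i\ge f+\Phi_i$ for all $i$. Together with periodicity, this implies that the mean velocity $v(f)$ exists and is independent of the initial state.

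We also use the following fact.

**(E)** If periodic forces $f_i$ with $\sum f_i>0$ satisfy $f_i+\Phi_i(x)\le0$ for all $i$ at some $x$, then they admit an equilibrium.

Indeed, the trajectory starting at $x$ moves monotonically backward. Since $H-\sum f_ix_i$ cannot increase, it stays bounded, avoids collisions and converges.

### B. Crystal with several chains

Here we keep Eq. (1) in full, with any $\gamma>0$. Without the barrier, the equilibrium consists of $l$ chains of period $a$, staggered by $a/2$ [9]. We assume that it is linearly stable. Precisely, its dynamical matrix $\mathcal D(q)$ is positive definite except for the translation mode at $q=0$, and the acoustic branch is

$$
\omega^2=c_s^2q^2+O(q^4),\qquad c_s>0 .
$$

The particles start at rest on the crystal sites, with abscissas $X_j$, at any position relative to the barrier.

## III. STATIC CONFIGURATIONS

### A. Spacing in the single file

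For a configuration $x$ and $f\ge0$, put $e_i=f+\Phi_i(x)$ and $r=\sum|e_i|$. Equilibria have $r=0$.

**Lemma 1.** *One always has $Nf\le C(1+r)$. There are constants $r_0,c_0,a_\pm>0$ such that the following holds for $r\le r_0$, every sufficiently large $R$, and $N\ge N_0(R)$. Label the particles so that $x_{-1}<-R\le x_0$. Then all gaps are at least $a_-$, and $x_{j+1}-x_j\le a_+$ for $-c_0N\le j\le-1$.*

*Proof.* Let $\nu$ be the largest number of particles in a unit interval, so that $\sum|g(x_i)|\le C\nu$. Equation (4) gives

$$
P_i-P_{i-1}=f+g(x_i)-e_i . \tag{5}
$$

Summing gives $Nf\le r+C\nu$, so $P$ varies by at most $C(\nu+r)$ around the ring. Some gap is at least $\bar a$, and there $P\le C\nu^2$. Hence $\max P\le C(\nu^2+r)$.

Now sum over pairs in the most crowded unit interval. There $\sum_j(x_{j+m}-x_j)\le m$, and the Cauchy–Schwarz inequality gives

$$
\max P\ge\sum_{j<k}(x_k-x_j)\,p(x_k-x_j)\ge c\sum_{m<\nu}\frac{(\nu-m)^2}{m}\ge c\nu^2\ln\nu .
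$$

Thus $\nu^2\le C(1+r)$, which proves the first claim. For $r\le1$ it also gives $p(x_{i+1}-x_i)\le P_i\le C$, hence the lower bound $a_-$.

All but $CR$ particles of a cell lie in $(R-L,-R)$. One of their gaps is at most $2\bar a$, so $P\ge p(2\bar a)$ there. Over this region $\sum|g|\le CR^{-2}$. Sum Eq. (5) forward from that gap to $j=-1$, then backward by at most $c_0N$ steps. This gives

$$
P_j\ge p(2\bar a)-CR^{-2}-2r_0-c_0Nf\ge\tfrac12p(2\bar a)
$$

for suitable constants. Since $P_j\le Cp(x_{j+1}-x_j)$, these gaps are bounded above. ∎

No upper bound on the downstream gaps is needed, so the barrier may leave a void behind it.

### B. Transmission of force to the barrier

Take $x$ as in Lemma 1. We may assume $c_0a_+\le\bar a/4$ and $R>a_++1+1/\alpha$. Call the particles within distance $R$ of $L\mathbb Z$ the *core*. It contains particle 0.

Let $\eta=\min(a_-/4,1)$. For $|w_i|\le\eta$ we can write $\Phi(x-w)-\Phi(x)=-\mathcal Lw$, where

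$$
(\mathcal Lw)_i=(\mathcal L_0w)_i-b_iw_i,\qquad (\mathcal L_0w)_i=\sum_jJ_{ij}(w_j-w_i).
$$

Here $J_{ij}=J_{ji}>0$ is a mean value of $-p'$, and $b_i$ is a mean value of $-g'$. The limit $w\to0$ gives the Jacobian. Let $I=\{-n,\dots,-1\}$ with $n\le c_0N$. Lemma 1 and Eq. (3) give $b_i\ge0$ off the core, and

$$
J_{ij}\le Ce^{-c|i-j|},\qquad J_{j,j+1}\ge c\ \ (j\in I),\qquad \sum_{j\in I}|j|\,b_j\le CR^{-2}, \tag{6}
$$

with constants independent of $R$. We regard the $J_{ij}$ as conductances [10] and write $\mathcal E(\phi)=\frac12\sum J_{ij}(\phi_i-\phi_j)^2$.

**Lemma 2.** *One can fix $R$ and an integer $A$ with the following property. Let $j_*\in I$ with $|j_*|\le n/A$. Let $\phi$ solve $(-\mathcal L+n^{-2})\phi=\delta_{j_*}$ on $I$ and vanish elsewhere. Then $\phi_{j_*}\le Cn$, and $\sum_jJ_{ij}\phi_j\ge c$ for every $i$ with $|x_i|\le R$.*

*Proof.* The function $\phi$ is nonnegative and largest at $j_*$. Summing its equation over a set $\{\phi>s\}$ shows that no bond carries a current above 1. Since $\phi_0=0$, we get $\phi_j\le C\min(|j|,n/A)$.

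The unit current injected at $j_*$ has four sinks. The terms $b_j$ absorb at most $CR^{-2}$, and the term $n^{-2}$ absorbs at most $C/A$. To bound the current into $j<-n$, let $\zeta$ rise linearly from 0 for $j\ge-n/2$ to 1 for $j\le-n$. Because $\mathcal L_0\phi\ge0$ except at $j_*$, and $\mathcal E(\phi)\le\phi_{j_*}$, that current is at most

$$
\sum\zeta\,\mathcal L_0\phi\le[\mathcal E(\zeta)\mathcal E(\phi)]^{1/2}\le CA^{-1/2}.
$$

For large $R$ and $A$, at least half of the current therefore enters $j\ge0$. By Eq. (6), $\sum_je^{-c|j|}\phi_j\ge c$. Since $\phi_j\le C|j|$, some $j$ with $|j|\le C$ has $\phi_j\ge c$. This particle is at a bounded distance from every $i$ with $|x_i|\le R$, so $J_{ij}\ge c$. ∎

### C. Washboard potential of the crystal

A crystal of $l$ chains, translated rigidly by $\theta$, feels the potential

$$
W(\theta)=\frac12\sum_{j\in\mathbb Z}\frac{V_0}{1+\alpha^2(X_j+\theta)^2}.
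$$

Its period is $a_*=a$ for odd $l$ and $a_*=a/2$ for even $l$. We show that $W'$ attains its maximum once per period, nondegenerately.

Measure $\theta$ from a position where a particle of the larger sublattice is on top of the barrier. Put $z=\cos(2\pi\theta/a)$, $\Gamma=\cosh(2\pi/\alpha a)$, $l_1=\lceil l/2\rceil$ and $l_2=\lfloor l/2\rfloor$. The summation formula (2) gives $W'\propto-\sin(2\pi\theta/a)\,Q(z)$, where

$$
Q(z)=\frac{l_1}{(\Gamma-z)^2}-\frac{l_2}{(\Gamma+z)^2}.
$$

For $z>0$ we have $|Q(-z)|\le Q(z)$, strictly for odd $l$. It thus suffices to maximize $\sqrt{1-z^2}\,Q$ on $[0,1]$. Its derivative has the sign of

$$
(1-z^2)Q'-zQ=\sum_{n\ge0}\frac{l_1+(-1)^nl_2}{\Gamma^{n+3}}\left[(n+1)(n+2)-\Gamma^2n^2\right]z^n .
$$

The coefficients change sign once. By Descartes' rule the maximum is unique and nondegenerate.

## IV. DYNAMICAL PROPERTIES

### A. Pinning

For the single file, let $f_c$ be the largest force that admits an equilibrium. The maximum is attained, because Lemma 1 makes the set of equilibria compact up to translations by $L$. No-passing gives $v=0$ for $0\le f\le f_c$, and Lemma 1 gives

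$$
f_c\le C/N . \tag{7}
$$

This order is attained once $V_0$ exceeds a value independent of $N$. To see this, place the particles at $z_0=-1>z_1>\dots>z_{N-1}$, with $z_{j-1}-z_j=(\bar a/8)(1+j/N)$.

The $k$th neighbor behind a particle is farther away than the $k$th neighbor ahead, so each such pair pushes it backward. For $j\ge1$ the nearest neighbors alone contribute at most $-c/N$. Unpaired neighbors and images contribute at most $Ce^{-cj}$, while Eq. (2) gives $g(z_j)\le-cV_0(1+j)^{-3}$. For large $V_0$ every total force is at most $-c/N$, and (E) gives $f_c\ge c/N$.

### B. Depinning of the single file

**Result 1.** *For all $V_0,\alpha,\kappa,\bar a>0$ there are $c,C>0$ such that, for all large $N$ and all $f\ge f_c$, the velocity of Eq. (4) obeys*

$$
c\,(f-f_c)\le\gamma v\le C\,(f-f_c+N^{-2}). \tag{8}
$$

By Eq. (7), the natural drive in a long channel is the total force $F=Nf$. Equation (8) says that $N\gamma v$ lies between two fixed multiples of $F-F_c$, outside a window of width $1/N$. The exponent in the long-channel limit is therefore $\beta=1$.

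*Proof of the lower bound.* We show that any configuration with all $e_i\ge0$ satisfies

$$
f-f_c\le Cr/N. \tag{9}
$$

This suffices. On the trajectory that starts from a minimum of $H$, we have $e_i=\gamma\dot x_i\ge0$, and the time average of $r$ is $N\gamma v$.

For $r>r_0$, Eq. (9) follows from Lemma 1, and for $r=0$ it is trivial. Otherwise put $h=C_1r/N$ with $C_1$ large. We may assume $f>h$. Consider the forces

$$
f_i(s)=f-sh-(1-s)e_i,\qquad 0\le s\le1 .
$$

Their sum is positive, and they admit an equilibrium at $s=0$. Lemma 1 applies to all their equilibria, with uniform force $f-sh$ and residual $(1-s)r$. By compactness there is a largest $s$ that admits an equilibrium $\tilde x$.

Suppose $s<1$, and let $\mathcal L$ be the Jacobian at $\tilde x$. Let $w$ be periodic and zero on the core, with $-\mathcal Lw=h/2-e$ elsewhere. For a core particle $i$,

$$
\sum_jJ_{ij}w_j=\sum_{k\notin\rm core}\pi_k\,(h/2-e_k),
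$$

where $\pi_k\in[0,1]$ is the fraction of a current injected at $k$ that is absorbed at $i$. Apply Lemma 2 with $n=\lfloor c_0N\rfloor$. By the maximum principle, $\pi_k\ge c$ for $cN$ values of $k$. The sum is therefore at least $cNh-r\ge2r$ if $C_1$ is large.

Differentiate $f_i(s+s')+\Phi_i(\tilde x-s'w)$ at $s'=0$. The result is $-h/2$ off the core and at most $e_i-2r<0$ on it. By (E) there is an equilibrium at a larger $s$, a contradiction. Hence $s=1$ and $f-h\le f_c$, which is Eq. (9). ∎

*Proof of the upper bound.* Rescale time so that $\gamma=1$, and put $\delta=f-f_c>0$. Energy balance gives $v^2\le\langle\dot x^2\rangle\le fv$, so $v\le f$. With Eq. (7) this settles $\delta\ge1/N$. For $\delta<1/N$, choose a small constant $\epsilon_1$ and set

$$
m=\lfloor\epsilon_1(\delta+N^{-2})^{-1/2}\rfloor,\qquad n=3Am,\qquad t_1=\epsilon_1m^2 .
$$

Then $n\le c_0N$, $\delta t_1\le\eta$, and $\delta n^2$ is small. We show that the file advances by at most one label per time $t_1$.

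Let $x^*$ be an equilibrium at $f_c$. Hold its core fixed, start the other particles at $x^*_i-\eta$, and let them move under the force $f$. Write the resulting path as $x^*-w(t)$.

By Eq. (3) and the monotonicity of $\Phi$, the free particles have positive initial velocities, and $x^*_i+\delta t$ is a supersolution for them. Hence, off the core and for $t\le t_1$,

$$
\dot w=\mathcal Lw-\delta\le0,\qquad -\delta t\le w\le\eta .
$$

We first find a particle that still lags at time $t_1$. Put $z=\eta-w\in[0,2\eta]$, and let $\zeta$ be a tent function of height 1 on $[-3m,-m]$. There $\dot z=\mathcal L_0z+bw+\delta$, with $b\le Cm^{-4}$ and $\delta\le m^{-2}$. The identity

$$
\sum\zeta^2z\,\mathcal L_0z=-\mathcal E(\zeta z)+\tfrac12\sum J_{jk}z_jz_k(\zeta_j-\zeta_k)^2
$$

gives $\frac{d}{dt}\sum\zeta^2z^2\le C/m$. So $\sum\zeta^2z^2\le C\epsilon_1m$ at time $t_1$. For small $\epsilon_1$, some $j_*\in[-3m,-m]$ then has $w_{j_*}\ge\eta/2$.

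We next bound the force on the core at time $t_1$. Off the core, $(-\mathcal L+n^{-2})w\ge-2\delta$. Let $\psi\ge0$ be periodic and zero on the core, with $(-\mathcal L_0+n^{-2})\psi=1$ elsewhere. The maximum principle gives first $w+2\delta\psi\ge0$, and then

$$
w+2\delta\psi\ge\frac{\eta}{2}\,\frac{\phi}{\phi_{j_*}},
$$

with $\phi$ from Lemma 2.

The function $\chi=1-n^{-2}\psi$ minimizes $\mathcal E(\chi)+n^{-2}\sum\chi^2$ among periodic functions equal to 1 on the core. The minimum equals $n^{-2}\sum_{i\in\rm core}(1+\sum_jJ_{ij}\psi_j)$. A trial function decaying linearly over $n$ sites shows that it is at most $C/n$. So $\sum_jJ_{ij}\psi_j\le Cn$, and the force on each core particle is

$$
\delta-\sum_jJ_{ij}w_j\le\delta+C\delta n-c/n\le0 .
$$

These forces increase with time, so they are nonpositive on all of $[0,t_1]$.

Thus $x^*-w$ is a supersolution of the unconstrained dynamics. Moreover $x_i^*-w_i(t_1)\le x^*_{i+1}-w_{i+1}(0)$, since all gaps are at least $4\eta$. Iterating gives $v\le\bar a/t_1\le C(\delta+N^{-2})$. ∎

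### C. Depinning of a crystal with any number of chains

We now turn to the setting of Sec. II B, where no-passing is not available. Define

$$
f_0=\frac{\max W'}{N}\propto\frac{V_0}{N},\qquad f_L=\frac{c_s^2a_*}{L^2},\qquad
S(\tilde v)=8\sum_{m=1,3,5,\dots}\frac1{e^{\pi^2m^2/\tilde v}-1}. \tag{10}
$$

The function $S$ increases from $S(0)=0$ to infinity.

The drive may vary arbitrarily between 0 and a fixed multiple of $f_0$ for a finite time. It is then held at a value $f>0$ in that range. We denote by $v$ any limit point of the mean displacement divided by time. In this subsection the constants are also independent of $V_0$.

**Result 2.** *Let $V_0\ln^3N\le c$, and put $f_e=CV_0^2\ln^3N/N$. Under Eq. (1) the strain stays below $CV_0\ln N$ at all times, so the flow is elastic. The velocity is nonnegative and satisfies*

$$
\gamma v\ge f-f_0-f_e,\qquad f_L\,S(\gamma v/f_L)\le(f-f_0+f_e)_+ . \tag{11}
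$$

*The following limits hold, whatever the history of the drive.*

*(i) If $NV_0\to\infty$ and $V_0\ln^3N\to0$ at fixed $f/f_0$, then*

$$
\gamma v/f_0\to(f/f_0-1)_+ . \tag{12}
$$

*(ii) If $NV_0\to\infty$ and $NV_0^2\ln^3N\to0$ at fixed $\Delta=(f-f_0)/f_L>0$, then*

$$
\gamma v/f_L\to S^{-1}(\Delta). \tag{13}
$$

*(iii) If $NV_0\to0$ at fixed $f/f_0>1$, then*

$$
\frac{\gamma v}{f_0}\to\left[\frac1{a_*}\int_0^{a_*}\frac{d\theta}{f/f_0-W'(\theta)/\max W'}\right]^{-1}. \tag{14}
$$

By Sec. III C, the last expression vanishes as $(f/f_0-1)^{1/2}$.

The proof reduces Eq. (1) to a scalar equation with a positive memory kernel, with an error that is uniform in time. A comparison principle holds for that equation.

*Step 1: linear response.* Let $u$ be the displacement from the crystal. Let $Bu$ be the strain, consisting of all $u^y_j$ and all $u^x_{j+1}-u^x_j$. The interaction and confinement forces equal $-\mathcal Du+B^{T}\mathcal N$. For small strain $\|\mathcal N\|_\infty\le C\|Bu\|_\infty^2$, because relative displacements are sums of strains and $U$ decays exponentially.

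Let $\mathcal G(t)$ be the impulse response of $\partial_t^2+\gamma\partial_t+\mathcal D$, and let $Y_0$ solve $\ddot Y_0+\gamma\dot Y_0=f$ from rest. With $*$ denoting convolution in time,

$$
u=Y_0\hat{\mathbf x}+\mathcal G*(g\hat{\mathbf x}+B^T\mathcal N). \tag{15}
$$

All these quantities are set to zero for $t<0$. Put $D=c_s^2/\gamma$ and

$$
G(t)=\frac1{\gamma N}\sum_{m\in\mathbb Z}e^{-4\pi^2m^2Dt/L^2},\qquad E(t)=e^{-ct/N^2}.
$$

For matrices, let $|\cdot|$ be the largest absolute entry and $\|\cdot\|$ the largest absolute row sum. For $n=0,1$,

$$
|B\mathcal G|+\|B\mathcal GB^T\|\le\frac{CE}{1+t},\qquad \|\partial_t^n\mathcal GB^T\|\le\frac{CE}{(1+t)^{n+1/2}}, \tag{16}
$$

$$
|\mathcal G|\le\frac{C}{\sqrt{1+t}}+\frac CN,\qquad|\partial_t\mathcal G|\le\frac{C}{(1+t)^{3/2}}, \tag{17}
$$

$$
|\partial_t^n(\mathcal G^{xx}_{ij}-G)|\le\frac{C(1+|i-j|)E}{t^{n+1}}\qquad(t\ge1). \tag{18}
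$$

For $t<1$ we use $|\mathcal G|+G\le Ct^{-1/2}$.

To prove these bounds, note that stability leaves only one slow decay rate, $\lambda(q)=Dq^2+O(q^4)$. The Fourier symbol of $\mathcal G$ is therefore $\Pi(q)e^{-\lambda t}/(\gamma-2\lambda)$, smoothly cut off away from $q=0$, plus a remainder that is $O(e^{-ct})$ together with its derivatives. The acoustic projector $\Pi$ is analytic, its $xx$ entries are $1/l+O(q)$, and $B\Pi=O(q)$.

Each factor $B$ thus supplies a factor $q$, and each time derivative a factor $q^2$. Subtracting $G$ supplies a factor $|q|(1+|i-j|)+q^4t$. Summing over $q$ gives the entrywise bounds.

For the row sums we use Carlson's inequality, $\sum_j|k_j|\le C(\|\hat k\|_{L^2}\|\hat k\|_{H^1})^{1/2}$. On the infinite lattice it gives $C(1+t)^{-m/2}$ for a smooth factor $O(q^m)$ times $e^{-\lambda t}$. Periodization does not increase a row sum. For $t\ge N^2$, summing the symbol over $q\ne0$ supplies the factor $E$.

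*Step 2: the flow is elastic.* While the strain is small, $\sum|g(x_j)|\le CV_0$. Equations (15) and (16) then give

$$
\sup\|Bu\|_\infty\le C\ln N\,\bigl(V_0+\sup\|Bu\|^2_\infty\bigr).
$$

By continuity in time, the strain never exceeds $\varepsilon=CV_0\ln N$. Note that $\varepsilon^2\le CV_0$.

Interpolate $u^x$ linearly in the reference abscissa along one chain. Define the phase at the barrier by $\theta(t)=u^x(-\theta(t),t)$. The solution is unique because the slope is $O(\varepsilon)$. Every particle satisfies $u_j^x=\theta+O(\varepsilon(1+|X_j+\theta|))$. By Eq. (3), the reaction of the barrier is

$$
F_b\equiv-\sum_jg(x_j)=W'(\theta)+O(V_0\varepsilon). \tag{19}
$$

Equations (15)–(17) bound the time increments of each $u^x_j$, and hence those of $\theta$:

$$
|\theta(t)-\theta(t-h)|\le CV_0(\sqrt h+h/N). \tag{20}
$$

*Step 3: comparison with a point force.* Put $Y=Y_0-G*F_b$ and $Z=\theta-Y$. We claim that for all $t$ and all $h\ge0$,

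$$
|Z(t)-Z(t-h)|\le C(\varepsilon+\varepsilon^2\sqrt h). \tag{21}
$$

Fix $t$ and a particle $i$ with $|X_i+\theta(t)|\le a$. Equation (15) reads

$$
u_i^x-Y=\sum_j(\mathcal G_{ij}^{xx}-G)*g(x_j)+(\mathcal GB^T*\mathcal N)^x_i . \tag{22}
$$

At each time we take the sum over the cell centered on the barrier. Equations (3) and (20) give

$$
\sum_j|g(x_j(t-s))|\,(1+|i-j|)\le CV_0\left[1+V_0(\sqrt s+s/N)\right].
$$

With Eqs. (16) and (18), this yields $|Z(t)|\le C(\varepsilon+\varepsilon^2N)$. That proves Eq. (21) for $h\ge N^2$.

For $h<N^2$ we have $\theta(t-h)=u_i^x(t-h)+O(\varepsilon+\varepsilon V_0\sqrt h)$. Subtract Eq. (22) at time $t-h$ from its value at time $t$. There are three contributions:

- The nonlinear term gives $O(\varepsilon^2\sqrt h)$, by Eq. (16).
- For barrier forces applied at $t-s$ with $s\le2h+2$, bounding the two kernels separately gives $CV_0\ln N\,(1+V_0\sqrt h)$.
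- For larger $s$, Eq. (18) with $n=1$ gives $CV_0h\int_{2h+2}^\infty(1+V_0\sqrt s)s^{-2}ds\le CV_0(1+V_0\sqrt h)$.

This proves Eq. (21).

*Step 4: the scalar equation.* Define

$$
k(\tau)=8\sum_{m=1,3,\dots}e^{-\pi^2m^2\tau},\qquad K(t)=\frac{\gamma ND}{L^2}\,k(Dt/L^2),
$$

$$
\mathcal K[\Theta](t)=\int_0^\infty|K'(s)|\,[\Theta(t)-\Theta(t-s)]\,ds=K*\dot\Theta .
$$

With $y=\frac L2\sqrt{z/D}$, the Laplace transforms of $G$ and $K$ are $y\coth y/(\gamma Nz)$ and $\gamma N\tanh y/y$. Hence $K*G=1$ and $\mathcal K[G*F_b]=F_b$. Also $\mathcal K[Y_0]\to Nf$ as $t\to\infty$.

Let $\bar Z(t)$ be the average of $Z$ over $[t-\varepsilon^{-2},t]$. By Eq. (21),

$$
|\bar Z-Z|\le C\varepsilon,\qquad|\bar Z(t)-\bar Z(t-h)|\le C\min(\varepsilon^3h,\varepsilon^2\sqrt h).
$$

Since $|K'(s)|\le Cs^{-3/2}E(s)$, it follows that $|\mathcal K[\bar Z]|\le C\varepsilon^2\ln N$. Put $\Theta=Y+\bar Z=\theta+O(\varepsilon)$. Equation (19) then gives, at all late times,

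$$
\mathcal K[\Theta]=Nf-W'(\Theta)+O(V_0^2\ln^3N). \tag{23}
$$

The mean displacement differs from $\Theta$ by an amount that is bounded in time.

*Step 5: comparison.* Use the time $\tau=Dt/L^2$. Measure $\Theta$ in units of $a_*$, with the maxima of $W'$ at the integers. The mean slope of $\Theta$ is then $\gamma v/f_L$. Put $\Lambda=f_0/f_L\propto NV_0$ and $\rho=W'/\max W'\le1$. Equation (23) becomes

$$
k*\dot\Theta=\Delta+\Lambda[1-\rho(\Theta)]+e(\tau),\qquad|e|\le e_0=f_e/f_L . \tag{24}
$$

The kernel $k$ is decreasing and has unit integral.

Suppose that $\Theta\ge\Psi$ up to time $\tau$, with equality at $\tau$. The integral form of $\mathcal K$ shows that $k*\dot\Theta\le k*\dot\Psi$ at $\tau$. The same holds with both inequalities reversed. Below we shift each $\Psi$ by a large integer, so that a first contact can only occur at a late time.

First take $\Psi=\tilde v\tau-{\rm const}$, with $0<\tilde v<\Delta-e_0$. Contact would give $\Delta-e_0\le\tilde v$, so $\Theta$ stays above $\Psi$. Energy balance gives $v\ge0$. Together these prove the first inequality in Eq. (11).

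Next take the integer staircase $\Psi={\rm const}+\max(\lceil\tilde v\tau\rceil,0)$ above $\Theta$. At a first contact $\rho(\Theta)=1$, so

$$
\Delta+e_0\ge k*\dot\Psi\ge\sum_{n=1}^{\lceil\tilde v\tau\rceil}k(n/\tilde v).
$$

The full series sums to $S(\tilde v)$. Late contact is thus impossible if $S(\tilde v)>\Delta+e_0$. This proves the second inequality in Eq. (11).

For (i), Poisson summation gives $k(\tau)\le2/\sqrt{\pi\tau}$. Therefore

$$
S(\tilde v)\ge\tilde v\int_{1/\tilde v}^\infty k\,d\tau\ge\tilde v-4\sqrt{\tilde v/\pi}.
$$

Since $f_L/f_0\to0$ and $f_e/f_0\to0$, the two bounds in Eq. (11) give Eq. (12).

For (ii) we have $e_0\to0$, so only a matching lower bound is needed. Choose $\tilde v>0$ with $S(\tilde v)<\Delta$, and a small $h>0$. Define a continuous $\Psi$ by $\Psi(\tau+1/\tilde v)=\Psi(\tau)+1$, with $\Psi=h\tau$ on $[2h-1/\tilde v,h]$ and $\Psi$ linear on $[h,2h]$. It is an integer only at multiples of $1/\tilde v$.

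The function $k*\dot\Psi$ is continuous and periodic, and its value at those times tends to $S(\tilde v)$ as $h\to0$. For small fixed $h$, it therefore stays below $\Delta-e_0$ in a fixed neighborhood of those times. Elsewhere $1-\rho(\Psi)\ge c$ by Sec. III C, while $\Lambda\to\infty$. So eventually

$$
k*\dot\Psi<\Delta-e_0+\Lambda[1-\rho(\Psi)]
$$

at all times, and $\Theta$ stays above a shift of $\Psi$. This proves Eq. (13).

For (iii), take $\dot\Psi_\pm=\Lambda[f/f_0\pm h-\rho(\Psi_\pm)]$. Then $\ddot\Psi_\pm=O(\Lambda^2)$, so $k*\dot\Psi_\pm=\dot\Psi_\pm+O(\Lambda^2)$. Holding $\Psi_+$ constant for $\tau<0$ adds only a decaying transient. Since $\Lambda\to0$ and $e_0/\Lambda\to0$, shifts of $\Psi_\pm$ bound $\Theta$ on both sides. Letting $h\to0$ gives Eq. (14). ∎

### D. Crossover and effective exponents

The number of chains and the interaction enter Eq. (13) only through the scales $f_0$ and $f_L$. The scaling function itself has no parameter.

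At small velocity, $\tilde v\simeq\pi^2/\ln(8/\Delta)$. For large velocity, the Mellin transform of $S$ in the variable $1/\tilde v$ is

$$
8\pi^{-2s}(1-4^{-s})\,\Gamma(s)\,\zeta(s)\,\zeta(2s),
$$

in terms of the gamma and Riemann zeta functions. Its only poles are at $s=1$ and $s=1/2$. Up to terms smaller than any power of $1/\tilde v$,

$$
\Delta=\tilde v+\frac{2\zeta(1/2)}{\sqrt\pi}\sqrt{\tilde v}\approx\tilde v-1.648\sqrt{\tilde v}. \tag{25}
$$

A power-law fit measures the local slope

$$
\beta_{\rm eff}=\frac{d\ln\tilde v}{d\ln\Delta}=\frac{S(\tilde v)}{\tilde vS'(\tilde v)}.
$$

The inequality $x>1-e^{-x}$, applied to each term of $S$, gives $\beta_{\rm eff}<1$. The slope tends to 0 at small $\tilde v$ and to 1 at large $\tilde v$, so it takes every value in between. Its approach to 1 is slow: Eqs. (10) and (25) give $\beta_{\rm eff}\approx0.66$ at $\Delta\approx5.5$, and $\beta_{\rm eff}\approx0.95$ at $\Delta\approx270$.

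Now $\Delta=\Lambda(f/f_0-1)$, with $\Lambda\propto NV_0/c_s^2$. A fit over a fixed relative range of forces thus moves toward $\beta=1$ as the barrier is raised or the crystal is softened. Both trends were reported in Ref. [2]. This suggests that the values found there are effective exponents. That reading is an interpretation, since we have not shown that those runs satisfy our hypotheses.

### E. Conductivity

The dc conductivity is $\sigma=(N/L)v/f$, and its Drude value is $\sigma_0=N/(\gamma L)$. Equation (12) gives the whole non-Ohmic curve in that limit:

$$
\sigma/\sigma_0=(1-f_0/f)_+ .
$$

The width of the non-Ohmic region is proportional to $V_0/N$, and the limiting curve has no hysteresis.

## V. COMPARISON WITH OTHER DRIVEN SYSTEMS

The closest earlier theory is the strong-pinning calculation of Thomann, Geshkenbein and Blatter [11]. For a harmonic vortex lattice with dilute defects, they obtained a shifted linear characteristic with $\sqrt v$ corrections from an integral equation for a single defect. Equations (12) and (25) have the same structure.

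The reduction of a one-dimensional conductor with one impurity to a single phase coupled to harmonic modes is also known. It appears in the work of Glazman, Ruzin and Shklovskii [12] and of Artemenko *et al.* [13]. The square root in Eq. (14) is the usual saddle-node law of a single coordinate, familiar also for discrete chains [14].

The theories of Refs. [11–13] start from a harmonic medium. Result 1 needs no small strain and allows a void behind the barrier. Result 2 derives the scalar equation from the anharmonic, inertial, two-dimensional dynamics and bounds its error for all late times. To our knowledge these two results and the scaling function (13) are new.

The exponent near $2/3$ found for two-dimensional CDW [15] arises from a finite density of random pins. A single constriction exerts a bounded total force near threshold, whereas the friction grows with $N$. The excess force is then balanced by bulk friction, which is why the law is linear.

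## VI. CONCLUSIONS

We proved that an overdamped Yukawa single file depins from a constriction with $\beta=1$ in the long-channel limit, for every barrier height. For a stable crystal with any number of chains and a weak barrier, we obtained the threshold, the linear law with its amplitude, and the universal finite-size function $S$. The flow in this second case is provably elastic, and none of its limiting laws is a $2/3$ power. This answers in the negative the question of Ref. [2] whether $2/3$ characterizes elastic depinning at a constriction.

Our proofs do not cover nonzero temperature, or multi-chain or underdamped flow at fixed $V_0$ as $N\to\infty$. In particular, the regime in which particles exchange neighbors remains open.
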